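\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
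\newcommand{\abs}[1]{\left| #1 \right|}

\begin{document}

\title[Stable range of generalized configuration spaces]{On the stable range of generalized configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spaces of $n$ points on an algebraic variety which avoid
finitely many closed conditions, each involving at most $k$ points.
We prove that their rational homology in degree $j$ is representation
stable for $n\ge 2kj$, that the unordered spaces stabilize for $n\ge kj$,
and that both bounds are optimal. We also obtain linear ranges with
integral coefficients. The results hold for singular varieties, in any
characteristic, and for configurations of matrices and tensors.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sect:intro}

Let $Y$ be an irreducible algebraic variety, and let
$\A=\{Z_1,\dots,Z_r\}$ be a collection of proper closed subsets
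$Z_i\subset Y^{k_i}$. The {\em generalized configuration space}
$U_n\subset Y^n$ consists of those $n$-tuples having no subtuple, taken
in any order, in one of the $Z_i$. The symmetric group $\Sy_n$ acts on
it. When $\A$ consists of the diagonal of $Y^2$, this is the ordinary
configuration space. In that case Church \cite{Ch} proved, for $Y$
smooth, that the sequence $H^j(U_n,\Q)$ is {\em representation stable}
in the sense of \cite{CF}, for $n\ge 4j$.

Petersen \cite[Theorem 1.2]{P} showed that stability occurs for every
$Y$ and every $\A$, if cohomology is replaced by Borel--Moore homology
in fixed codegree. His theorem does not say when stability sets in.
He suggests in \cite[\S 1]{P} that an explicit range should exist in
this generality, and leaves it undetermined. A test case is the space
of $n$ points of $\PP^2$, no three collinear, whose cohomology was
computed for $n\le 6$ by Das and O'Connor \cite{DO}. In this paper we
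determine the optimal range, for arbitrary $\A$.

We work in a wider setting, where coordinates may be attached to
subsets of indices. A {\em symmetric arrangement} $\A$ of {\em arity}
$k\ge 1$ assigns to every finite set $T$ an irreducible variety $Y_T$
and a proper closed subset $Z_T$ of
\[
X_T:=\prod_{B\subset T}Y_B\, .
\]
Both assignments are required to be functorial with respect to
bijections. For $\abs{T}>k$, we ask that $Y_T$ be a point and $Z_T$ be
empty. The {\em width} of $\A$ is the least $w\ge 1$ such that $Y_T$ is
a point for $\abs{T}>w$. For $T\subset S$, write $p_T(x)=x_T$ for the
projection $X_S\to X_T$. The {\em complement} of $\A$ is the family of
dense open sets
\[
U_S:=\{x\in X_S \mid x_T\notin Z_T \text{ for all } T\subset S\}\, .
\]
We put $[n]=\{1,\dots,n\}$ and $U_n=U_{[n]}$.

The spaces of \cite{P} have width $1$ and arity $\max k_i$. For an
example of width $2$, take the symmetric $n\times n$ matrices whose
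principal minors of order at most $k$ are all nonzero, where $k\ge 2$.

Varieties are separated and defined over an algebraically closed
field. Over $\C$, we use the classical topology, and the coefficient
ring $R$ is $\Z$ or a field. Over an arbitrary ground field, we use the
\'etale topology and $R=\Z_\ell$, $\Q_\ell$ or $\F_\ell$, with $\ell$
different from the characteristic; Tate twists are trivialized once
and for all. Set
\begin{equation}
\label{eq:defv}
V^j(S):=H^{BM}_{2\dim X_S-j}(U_S,R)\, ,\qquad V^j_n:=V^j([n])\, .
\end{equation}
If the varieties $Y_T$ are smooth, then $V^j_n=H^j(U_n,R)$. For
$S\subset S'$, the cross product with the fundamental class of the fiber of
$X_{S'}\to X_S$, followed by restriction to $U_{S'}$, defines a map
$V^j(S)\to V^j(S')$. In this way $V^j$ becomes an {\em FI-module}, that
is, a functor from finite sets and injections to $R$-modules. Since
$V^0$ is constant, we take $j\ge 1$ in the statements below.

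\begin{thm}
\label{thm:rat}
Let $\A$ be a symmetric arrangement of arity $k$, and let $R$ be a field
of characteristic zero.
\begin{enumerate}
\item \label{a1}
The map on coinvariants, $(V^j_n)_{\Sy_n}\to (V^j_{n+1})_{\Sy_{n+1}}$,
is an isomorphism for $n\ge kj$.
\item \label{a2}
The sequence $V^j_n$ is uniformly representation stable for $n\ge 2kj$.
\item \label{a3}
For $n\ge 2kj$, the character of $V^j_n$ is given by a single character
polynomial, of degree at most $kj$.
\end{enumerate}
\end{thm}

For instance, the $j$th rational Betti number of the space of unordered
$n$-tuples in $\PP^2_{\C}$, no three collinear, is independent of $n$
for $n\ge 3j$. For points in linear general position in $\PP^{r-1}$,
the same holds for $n\ge rj$.

Our second result concerns arbitrary coefficients. Finite generation
in width $1$ is due to Petersen \cite{P}; his theorem does not cover
larger widths.

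\begin{thm}
\label{thm:int}
Let $\A$ be a symmetric arrangement of arity $k$.
\begin{enumerate}
\item \label{b1}
The FI-module $V^j$ is finitely generated. It is generated in degrees
at most $3kj-1$, and presented in degrees at most $5kj-2$.
\item \label{b2}
If $R$ is a field, then $\dim_R V^j_n$ is given by a polynomial in $n$
of degree at most $kj$, for $n\ge 2kj-1$.
\end{enumerate}
\end{thm}

These bounds do not depend on the varieties, nor on the number and the
degrees of the forbidden conditions. We do not claim that the ranges in
Theorem \ref{thm:int} are best possible. Those in Theorem \ref{thm:rat}
are, already for hyperplane arrangements.

\begin{thm}
\label{thm:sharp}
For all $k,j\ge 1$ there is a symmetric arrangement of width $1$ and
arity $k$, with $U_n$ a complement of affine hyperplanes in $\C^n$, for
which neither the range $kj$ in Theorem \ref{thm:rat}\eqref{a1}, nor the
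range $2kj$ in \eqref{a2}, nor the degree $kj$ in \eqref{a3} can be
lowered.
\end{thm}

Explicit ranges were previously known for special conditions.
Kupers, Miller and Tran \cite{KMT} treated unordered points on a
manifold, with restrictions on collisions. Gadish \cite{G} treated
arrangements of linear subspaces. Integral ranges for ordinary
configuration spaces were obtained by Church, Miller, Nagpal and
Reinhold \cite{CMNR}, and by Miller and Wilson \cite{MW}.

In the first two situations, the intersections of the forbidden loci are
diagonals or linear spaces. In general they are out of reach: for
collinearity, they involve the realization spaces of all rank three
matroids. We therefore avoid the intersection poset, on which the
approach of \cite{P} is based. We decompose $V^j$ by means of the cube
of subsets of $S$. This is the mechanism of FI-homology \cite{CE},
which was applied to ordinary configuration spaces in \cite{MW}.

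The main point is a local estimate. At a point $x\in X_T$, the
complex of sheaves attached to the cube is an Aomoto-type complex: a
monomial ideal of an exterior algebra, with multiplication by the sum
of the generators as differential. It depends only on the minimal
forbidden subtuples of $x$. If it has cohomology in degree $e$, then $e$
of these subtuples cover $T$, each bringing a new index. After a
modification of $\A$, which affects $U_n$ only for $n<k$, such subtuples
impose independent conditions on $x$.

Section \ref{sect:fi} contains the algebra needed to pass from this
estimate to stable ranges. The estimate is proved in Section
\ref{sect:circ}, and globalized in Section \ref{sect:cube}.

\section{FI-modules and linear ranges}
\label{sect:fi}

In this section, we bound the stable range of an FI-module which is
built from induced modules by long exact sequences.

\subsection{}
\label{ss21}

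Let $W$ be a functor from finite sets and bijections to finitely
generated $R$-modules, with $W(B)=0$ for $\abs{B}>D$. The FI-module
\[
M(W)(S):=\bigoplus_{B\subset S}W(B)
\]
is said to be {\em induced, of degree at most $D$}. We will use freely
that submodules of finitely generated FI-modules are finitely generated
\cite[Theorem A]{CEFN}.

\begin{definition}
\label{def:tower}
Let $\lambda\ge 1$ be an integer. A {\em tower of slope $\lambda$}
consists of FI-modules $V^j_{(m)}$ and $G^j_{(m)}$, for $j\in\Z$ and
$m\ge 0$, and of long exact sequences
\begin{equation}
\label{eq:les}
\cdots\to G^{j-1}_{(m)}\to V^j_{(m-1)}\to V^j_{(m)}\to G^j_{(m)}\to
V^{j+1}_{(m-1)}\to\cdots ,
\end{equation}
where $V^j_{(-1)}=0$. We require that $G^j_{(m)}$ be induced, of degree
at most $\lambda j$, and that it vanish for $m>\lambda j$.
\end{definition}

All modules in a tower are finitely generated. Moreover, $V^j_{(m)}$ is
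independent of $m$ for $m\ge\lambda j$. We call this common value the
{\em limit} in degree $j$.

\subsection{}
\label{ss22}

Assume first that $R$ is a field of characteristic zero. An FI-module
$V$ has {\em weight} at most $d$ if every irreducible constituent of
every $V_n$ corresponds to a Young diagram with at most $d$ boxes below
the first row. For $a,n\ge 0$, there is a natural map
\[
\sigma_{a,n}\colon V([a]\sqcup[n])_{\Sy_n}\longrightarrow
V([a]\sqcup[n+1])_{\Sy_{n+1}}\, .
\]
Its source and target are exact functors of $V$. One says that $V$ has
{\em stability degree} at most $s$ if $\sigma_{a,n}$ is bijective for all
$a\ge 0$ and $n\ge s$.

\begin{theorem}[{\cite[Proposition 3.3.3 and Theorem 3.3.4]{CEF}}]
\label{thm:cef}
Let $V$ be finitely generated, of weight at most $d$ and stability
degree at most $s$. Then, for $n\ge s+d$, the sequence $V_n$ is uniformly
representation stable, and its characters are given by one character
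polynomial, of degree at most $d$.
\end{theorem}

\begin{prop}
\label{prop:char0}
Over a field of characteristic zero, the limit in degree $j$ of a tower
of slope $\lambda$ has weight and stability degree at most $\lambda j$.
\end{prop}

\begin{proof}
By Pieri's rule, an induced module of degree at most $D$ has weight at
most $D$. This property passes to subquotients and extensions, which
gives the bound on the weight.

For an induced module, one has
\[
M(W)([a]\sqcup[n])_{\Sy_n}=\bigoplus_{A\subset[a]}\
\bigoplus_{i=0}^{n}W(A\sqcup[i])_{\Sy_i}\, ,
\]
and $\sigma_{a,n}$ is the inclusion of these summands. So, on
$G^j_{(m)}$, the map $\sigma_{a,n}$ is always injective, and it is
bijective for $n\ge\lambda j$.

We claim that, on $V^j_{(m)}$, it is injective for $n\ge\lambda(j-1)$,
and surjective for $n\ge\lambda j$. We argue by induction on $m$, for
all $j$ at once. If $n\ge\lambda(j-1)$, then $\sigma_{a,n}$ is surjective
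on $G^{j-1}_{(m)}$, and injective on $V^j_{(m-1)}$ and $G^j_{(m)}$. If
$n\ge\lambda j$, it is surjective on $V^j_{(m-1)}$ and $G^j_{(m)}$, and
injective on $V^{j+1}_{(m-1)}$. In both cases, the four lemma applied to
\eqref{eq:les} proves the claim.
\end{proof}

\subsection{}
\label{ss23}

Now let $R$ be arbitrary. The shifts of $V$ are defined by
$\Sigma^NV(S)=V([N]\sqcup S)$. A module is {\em semi-induced} if it has a
finite filtration with induced quotients. By a theorem of Nagpal,
$\Sigma^NV$ is semi-induced for $N\gg 0$, if $V$ is finitely generated;
see \cite[\S 2]{CMNR}. Let $h(V)$ be the least $h\ge -1$ such that this
happens for all $N>h$. Let $\delta(V)$ be the generation degree of
$\Sigma^NV$, for $N\gg 0$. These are the local degree and the stable
degree of \cite{CMNR}.

\begin{theorem}[{\cite[Propositions 2.9, 2.14 and 3.1--3.3]{CMNR}}]
\label{thm:cmnr}
The following hold, for finitely generated FI-modules.
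\begin{enumerate}
\item \label{c1}
The number $\delta$ is at most the generation degree, and does not
increase on passing to subquotients. For an extension, each of $\delta$
and $h$ is at most the maximum of its values on the submodule and the
quotient.
\item \label{c2}
For a morphism $f\colon P\to Q$, both $h(\ker f)$ and $h(\coker f)$ are at
most $\max\{2\delta(P)-2,\,h(P),\,h(Q)\}$.
\item \label{c3}
The module $V$ is generated in degrees at most $\delta(V)+h(V)+1$, and
presented in degrees at most $\delta(V)+2h(V)+2$. Over a field,
$\dim V_n$ is a polynomial of degree $\delta(V)$, for $n>h(V)$.
\end{enumerate}
\end{theorem}

We say that $V$ is {\em torsion-free above $H$} if all maps
$V(S)\to V(S')$ with $\abs{S}>H$ are injective. This property passes to
submodules and extensions. It holds for induced modules, with $H=-1$,
and therefore it holds whenever $h(V)\le H$.

\begin{lemma}
\label{lem:tors}
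Let $f\colon P\to Q$ be a morphism of finitely generated FI-modules.
Assume that $P$ is induced, of degree at most $D$, and that $Q$ is
torsion-free above $H$, where $H\ge\max\{2D-2,-1\}$. Then
$h(\ker f)\le H$, and $\coker f$ is torsion-free above $H$.
\end{lemma}

\begin{proof}
Choose $N$ such that $\Sigma^NQ$ is semi-induced. Let $f'$ be the
composite of $f$ with the natural map $Q\to\Sigma^NQ$. By Theorem
\ref{thm:cmnr}\eqref{c2}, both $h(\ker f')$ and $h(\coker f')$ are at most
$H$. The map $Q\to\Sigma^NQ$ is injective in degrees greater than $H$.
Hence, in these degrees, $\ker f=\ker f'$, and $\coker f$ injects into
$\coker f'$. Both assertions follow.
\end{proof}

\begin{prop}
\label{prop:anyring}
For $j\ge 1$, the limit in degree $j$ of a tower of slope $\lambda$
satisfies $\delta\le\lambda j$ and $h\le 2\lambda j-2$.
\end{prop}

\begin{proof}
The bound on $\delta$ follows from \eqref{eq:les} and Theorem
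\ref{thm:cmnr}\eqref{c1}. Set $H=2\lambda j-2$. We show by induction on
$m$ that $h(V^j_{(m)})\le H$, and that $V^{j+1}_{(m)}$ is torsion-free
above $H$.

Let $f^i\colon G^i_{(m)}\to V^{i+1}_{(m-1)}$ denote the connecting map.
There are exact sequences
\begin{gather*}
0\to\coker f^{j-1}\to V^j_{(m)}\to\ker f^j\to 0\, ,\\
0\to\coker f^{j}\to V^{j+1}_{(m)}\to G^{j+1}_{(m)}\, .
\end{gather*}
By Theorem \ref{thm:cmnr}\eqref{c2} and induction,
$h(\coker f^{j-1})\le H$. By Lemma \ref{lem:tors} and induction,
$h(\ker f^j)\le H$, and $\coker f^j$ is torsion-free above $H$. The two
sequences now complete the inductive step.
\end{proof}

\section{Circuits and saturated arrangements}
\label{sect:circ}

Let $\A$ be a symmetric arrangement of arity $k$ and width $w$. For
$T\subset S$, let $X_{S/T}$ be the product of the $Y_B$ with $B\subset S$
and $B\not\subset T$. This variety is irreducible, and
$X_S=X_T\times X_{S/T}$.

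\subsection{}
\label{ss31}

Given $x\in X_S$, call a subset $T\subset S$ {\em independent} at $x$ if
$x_T\in U_T$. Subsets of independent sets are independent. A minimal
dependent set is called a {\em circuit} at $x$. If $C$ is a circuit, then
$x_C\in Z_C$, and so $\abs{C}\le k$.

A circuit need not impose a condition on each of its points. If only
collinear triples in $\PP^2$ are forbidden, and $x_1=x_2$, then
$\{1,2,3\}$ is a circuit for every $x_3$. This is cured by forbidding
$x_1=x_2$ as well. The next notion plays a role analogous to that of
normality in \cite{G}.

\begin{definition}
\label{def:sat}
The arrangement $\A$ is {\em saturated} if the projection $U_S\to U_T$ is
surjective, for all $T\subset S$.
\end{definition}

\begin{lemma}
\label{lem:sat}
There is a saturated symmetric arrangement $\A'$ of arity $k$, with the
same varieties $Y_T$, whose complement satisfies $U'_S\subset U_S$, with
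equality for $\abs{S}\ge k$.
\end{lemma}

\begin{proof}
For finite sets $B\subset C$, put
\[
Z_{B,C}:=\{y\in X_B\mid \{y\}\times X_{C/B}\subset Z_C\}\, .
\]
This is a proper closed subset of $X_B$. It depends only on $B$ and
$\abs{C}$, and it is empty if $\abs{C}>k$. Hence
$Z'_B:=\bigcup_C Z_{B,C}$ is a proper closed subset, containing
$Z_B=Z_{B,B}$. These subsets define $\A'$.

Suppose that $\abs{S}\ge k$ and $x\in X_S\setminus U'_S$. Then
$x_B\in Z_{B,C}$ for some $B\subset S$ and some $C$ with $\abs{C}\le k$.
We may choose $C$ inside $S$. Then $x_C\in Z_C$, so $x\notin U_S$.

It remains to prove that $\A'$ is saturated. Let $T\subset S$, and
suppose that $x\in X_T$ is not in the image of $U'_S$. The irreducible
variety $\{x\}\times X_{S/T}$ is then covered by finitely many closed
sets $p_B^{-1}(Z_{B,C})$, with $B\subset S$. So it lies in one of them.
Its image in $X_B$ is $\{x_{B\cap T}\}\times X_{B/B\cap T}$. Therefore
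\[
\{x_{B\cap T}\}\times X_{B/B\cap T}\times X_{C/B}\subset Z_C\, .
\]
This says that $x_{B\cap T}\in Z_{B\cap T,\,C}$, whence $x\notin U'_T$.
\end{proof}

\subsection{}
\label{ss32}

For $B\subsetneq C$ and $y\in X_B$, let $\Omega(y,C)\subset X_{C/B}$ be the
locally closed set of those $z$ for which $C$ is a circuit at $(y,z)$.

\begin{definition}
\label{def:slope}
Let $\lambda\ge w$ be an integer. We say that $\A$ {\em has slope
$\lambda$} if, whenever $\Omega(y,C)$ is nonempty,
\[
\abs{C\setminus B}\le\lambda\,\big(2\codim\Omega(y,C)-1\big)\, .
\]
\end{definition}

\begin{lemma}
\label{lem:slope}
A saturated arrangement of arity $k$ has slope $k$.
\end{lemma}

\begin{proof}
If $\Omega(y,C)$ is nonempty, then $\abs{C}\le k$ and $y\in U_B$. The fiber
of $U_C\to U_B$ over $y$ is thus a nonempty open subset of $X_{C/B}$. It
is disjoint from $\Omega(y,C)$, so $\codim\Omega(y,C)\ge 1$.
\end{proof}

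A sequence $C_1,\dots,C_e$ of subsets of $T$ will be called a {\em strict
cover} if its union is $T$, and $C_i\not\subset C_1\cup\dots\cup C_{i-1}$
for all $i$. In particular, $C_1\ne\emptyset$. The empty sequence is a
strict cover of the empty set.

\begin{lemma}
\label{lem:dim}
Assume that $\A$ has slope $\lambda$. Let $C_1,\dots,C_e$ be a strict cover
of $T$, and let $\Omega\subset X_T$ be the set of points at which all the
$C_i$ are circuits. If $\Omega$ is nonempty, then
\[
2\codim\Omega\ge e+\abs{T}/\lambda\, .
\]
\end{lemma}

\begin{proof}
Set $B_i=C_1\cup\dots\cup C_i$. Let $\Omega_i\subset X_{B_i}$ be the set
where $C_1,\dots,C_i$ are circuits, so that $\Omega_0=X_\emptyset$ and
$\Omega_e=\Omega$. The projection $X_{B_i}\to X_{B_{i-1}}$ sends $\Omega_i$
into $\Omega_{i-1}$.

Write $B=C_i\cap B_{i-1}$, a proper subset of $C_i$. The fiber of
$\Omega_i$ over $y\in\Omega_{i-1}$ is the preimage of $\Omega(y_B,C_i)$ under
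the projection $X_{B_i/B_{i-1}}\to X_{C_i/B}$ onto a subproduct. If
nonempty, it has codimension at least
$\frac12(1+\abs{B_i\setminus B_{i-1}}/\lambda)$, by Definition
\ref{def:slope}. Consequently,
\[
2\codim\Omega_i\ge 2\codim\Omega_{i-1}+1+\abs{B_i\setminus B_{i-1}}/\lambda\, .
\]
Summing over $i$ gives the result.
\end{proof}

\subsection{}
\label{ss33}

Let $\Lambda(T)$ be the exterior algebra over $R$ on generators $a_t$,
$t\in T$, of degree one. It has a basis of monomials $a_E$, $E\subset T$,
each defined up to sign. Left multiplication by
$\omega_T:=\sum_{t\in T}a_t$ makes it a cochain complex, which is acyclic
unless $T=\emptyset$.

Let $\G$ be a finite family of subsets of $T$, with repetitions allowed.
Denote by $A(T,\G)\subset\Lambda(T)$ the span of those $a_E$ for which $E$
meets every member of $\G$. This is an ideal, hence a subcomplex. The
next lemma may be read off from Lyubeznik's resolution of a monomial
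ideal \cite{L}; we include a direct proof.

\begin{lemma}
\label{lem:cover}
If $H^e(A(T,\G))\ne 0$, then $T$ has a strict cover $C_1,\dots,C_e$ by
members of $\G$.
\end{lemma}

\begin{proof}
We use induction on the number of members of $\G$. If there are none,
then $A(T,\G)=\Lambda(T)$, so $T=\emptyset$ and $e=0$.

Otherwise, pick a member $C$. It is nonempty, since $A(T,\G)\ne 0$. Let
$\G'$ be the family of the remaining members, and let $\G''$ be the family
of the sets $C'\setminus C$, for $C'$ in $\G'$. The quotient
$A(T,\G')/A(T,\G)$ is spanned by those $a_E$ for which $E$ is disjoint
from $C$ and meets every member of $\G'$. This gives an exact sequence of
complexes,
\[
0\to A(T,\G)\to A(T,\G')\to A(T\setminus C,\G'')\to 0\, .
\]
If $H^e(A(T,\G'))\ne 0$, we conclude by induction. If not, then
$H^{e-1}(A(T\setminus C,\G''))\ne 0$. By induction, $T\setminus C$ has a strict
cover $C_2\setminus C,\dots,C_e\setminus C$, with all $C_i$ in $\G'$. Then
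$C,C_2,\dots,C_e$ is a strict cover of $T$.
\end{proof}

\section{A cubical resolution}
\label{sect:cube}

Throughout this section, $\A$ is a symmetric arrangement of slope
$\lambda$. We will construct a tower of slope $\lambda$ whose limits are
the modules \eqref{eq:defv}.

\subsection{}
\label{ss41}

For a bounded constructible complex $\FF$ on an irreducible variety $X$,
set
\[
\Gamma(\FF):=\RHom_R\big(\mathbf{R}\Gamma_c(X,\FF)[2\dim X],\,R\big)\, .
\]
This is a contravariant exact functor to the derived category of $R$.
If $\FF$ is the extension by zero of the constant sheaf on an open set
$U$, then $H^j\Gamma(\FF)=H^{BM}_{2\dim X-j}(U,R)$. The K\"unneth formula
for compact supports gives natural isomorphisms
$\Gamma(\FF\boxtimes\FF')\cong\Gamma(\FF)\otimes\Gamma(\FF')$, where tensor
products are derived. These are associative and symmetric, as the shifts
are even.

For a real number $c$, say that a complex {\em starts in degree $c$} if
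it is quasi-isomorphic to a bounded complex of finitely generated free
modules, vanishing in degrees less than $c$. Starting degrees add under
tensor products. Since $R$ is a principal ideal domain, $\Gamma(\FF)$
starts in degree $c$ as soon as $H^i_c(X,\FF)=0$ for $i>2\dim X-c$.

Let $d=\dim Y_B$. As $Y_B$ is irreducible, the top cohomology of
$\mathbf{R}\Gamma_c(Y_B,R)$ is $H^{2d}_c(Y_B,R)=R$. Morphisms from $R[-2d]$ to
this complex correspond to elements of $H^{2d}_c(Y_B,R)$. So the trace map
to $R[-2d]$ has a unique section. Dually, there is a canonical splitting
\begin{equation}
\label{eq:split}
\Gamma(R_{Y_B})=R\oplus\widetilde\Gamma_B\, ,
\end{equation}
where the first summand is generated by the fundamental class, and
$\widetilde\Gamma_B$ starts in degree $1$. Note that $\widetilde\Gamma_B=0$
for $\abs{B}>w$.

For $S\subset S'$ and $\FF$ on $X_S$, we obtain
\begin{equation}
\label{eq:kunneth}
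\Gamma(p_S^*\FF)\cong\Gamma(\FF)\otimes
\bigotimes_{B\subset S',\ B\not\subset S}\big(R\oplus\widetilde\Gamma_B\big)\, .
\end{equation}
Choosing the summand $R$ in each factor gives a natural map
$\Gamma(\FF)\to\Gamma(p_S^*\FF)$, the cross product with the fundamental
class. These maps are transitive in $S'$, and compatible with bijections.

\subsection{}
\label{ss42}

Fix a finite set $S$. For $T\subset S$, let $\E_T\subset R_{X_S}$ be the
extension by zero of the constant sheaf on $p_T^{-1}(U_T)$. Thus
$\E_T\subset\E_{T'}$ if $T'\subset T$, and $V^j(S)=H^j\Gamma(\E_S)$.

Consider the graded module $\bigoplus_{T\subset S}\Lambda(T)$. Write
$(T,\alpha)$ for the element $\alpha$ of the summand $\Lambda(T)$, and define
\begin{equation}
\label{eq:diff}
d(T,\alpha)=(T,\omega_T\alpha)-\sum_{s\in S\setminus T}(T\cup\{s\},a_s\alpha)\, .
\end{equation}
This is the cellular cochain complex of the cube $[0,1]^S$. The element
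$(T,a_E)$ corresponds to the face on which the coordinates in
$T\setminus E$ equal $1$, and those outside $T$ equal $0$. The differential
either preserves the set $T\setminus E$ or shrinks it. Hence
\[
\B_S:=\bigoplus_{E\subset T\subset S}\E_{T\setminus E}\cdot(T,a_E)
\]
is a complex of sheaves on $X_S$. The formula
$\epsilon(f)=\sum_{T\subset S}f\cdot(T,1)$ defines a chain map
$\epsilon\colon\E_S\to\B_S$.

\begin{lemma}
\label{lem:res}
The map $\epsilon$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter the stalk of $\B_S$ at $x$ by the cardinality of $T\setminus E$. The
associated graded complex is a direct sum over the sets $T'$ which are
independent at $x$. The summand of $T'$ is spanned by the elements
$(T'\cup E,a_E)$, with $E\subset S\setminus T'$. By \eqref{eq:diff}, it is
$\Lambda(S\setminus T')$, with the sign of the differential reversed. So it
is acyclic, unless $T'=S$.

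If $x\notin U_S$, the stalk is therefore acyclic. If $x\in U_S$, taking the
coefficient of $(S,1)$ is a quasi-isomorphism from the stalk to $R$, and
its composite with $\epsilon$ is the identity.
\end{proof}

The summands with $\abs{T}\ge m$ form a subcomplex $F^m\B_S$, and
\begin{equation}
\label{eq:gr}
F^m\B_S/F^{m+1}\B_S=\bigoplus_{T\subset S,\ \abs{T}=m}p_T^*\CC_T\, .
\end{equation}
Here $\CC_T$ is the complex $\bigoplus_{E\subset T}\E_{T\setminus E}\cdot a_E$ on
$X_T$, whose differential is multiplication by $\omega_T$.

\begin{prop}
\label{prop:key}
The complex $\Gamma(\CC_T)$ starts in degree $\abs{T}/\lambda$.
\end{prop}

\begin{proof}
Let $\G_x$ be the family of circuits at $x\in X_T$. The set $T\setminus E$ is
independent at $x$ if and only if $E$ meets every circuit. Hence the stalk
of $\CC_T$ at $x$ is $A(T,\G_x)$.

By Lemma \ref{lem:cover}, the stalks of the cohomology sheaf
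$\mathcal{H}^e(\CC_T)$ vanish outside the union of the finitely many sets
$\Omega$ attached to strict covers of length $e$. By Lemma \ref{lem:dim},
the dimension of its support is at most
$\dim X_T-\frac12(e+\abs{T}/\lambda)$. It follows that
\[
H^i_c(X_T,\mathcal{H}^e(\CC_T))=0\, ,\quad\text{for}\quad
i+e>2\dim X_T-\abs{T}/\lambda\, .
\]
The hypercohomology spectral sequence shows that $H^i_c(X_T,\CC_T)=0$ for
$i>2\dim X_T-\abs{T}/\lambda$, as needed.
\end{proof}

\begin{theorem}
\label{thm:tower}
If $\A$ has slope $\lambda$, then the FI-modules $V^j$ are the limits of a
tower of slope $\lambda$.
\end{theorem}

\begin{proof}
Let $S\subset S'$. The summands of $\B_{S'}$ with $T\not\subset S$ form a
subcomplex. Dividing by it gives a filtered chain map
$\B_{S'}\to p_S^*\B_S$, which corresponds under $\epsilon$ to the inclusion
$\E_{S'}\subset p_S^*\E_S$. These maps are transitive, and compatible with
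bijections. Together with the cross products from \S\ref{ss41}, they
turn
\[
V^j_{(m)}(S):=H^j\Gamma(\B_S/F^{m+1}\B_S)\, ,\qquad
G^j_{(m)}(S):=H^j\Gamma(F^m\B_S/F^{m+1}\B_S)
\]
into FI-modules, related by exact sequences \eqref{eq:les}. For
$m\ge\abs{S}$, Lemma \ref{lem:res} identifies $V^j_{(m)}(S)$ with $V^j(S)$,
compatibly with injections.

It remains to examine $G^j_{(m)}$. From \eqref{eq:gr} and
\eqref{eq:kunneth}, we get
\begin{equation}
\label{eq:sum}
G^j_{(m)}(S)=\bigoplus_{(T,\J)}H^j\Big(\Gamma(\CC_T)\otimes
\bigotimes_{B\in\J}\widetilde\Gamma_B\Big)\, .
\end{equation}
The sum is taken over the subsets $T\subset S$ of cardinality $m$, and the
sets $\J$ of subsets of $S$ not contained in $T$. Call
$T\cup\bigcup_{B\in\J}B$ the support of $(T,\J)$. As the splitting
\eqref{eq:split} is canonical, an injection $S\to S'$ carries each summand
of \eqref{eq:sum} onto the summand with relabeled index, by relabeling.
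Thus $G^j_{(m)}=M(W)$, where $W(S)$ is the sum of the terms of
\eqref{eq:sum} whose support is all of $S$.

Suppose the term indexed by $(T,\J)$ is nonzero. Then $\abs{B}\le w$ for all
$B\in\J$. By Proposition \ref{prop:key}, we also have
$j\ge m/\lambda+\abs{\J}$. Since $w\le\lambda$, the support has cardinality at
most
\[
m+w\abs{\J}\le\lambda j\, .
\]
So $G^j_{(m)}$ is induced, of degree at most $\lambda j$, and it vanishes
for $m>\lambda j$.
\end{proof}

\section{Proof of Theorems A, B and C}
\label{sect:proofs}

Let $\A$ be a symmetric arrangement of arity $k$, and fix $j\ge 1$. Let
$\A'$ be the arrangement from Lemma \ref{lem:sat}, and denote by $V'$ the
module \eqref{eq:defv} associated to it. Restriction gives a morphism
$V^j\to V'$, which is bijective in degrees $n\ge k$. By Lemma
\ref{lem:slope} and Theorem \ref{thm:tower}, $V'$ is the limit in degree
$j$ of a tower of slope $k$.

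In particular, the part of $V^j$ in degrees $n\ge k$ is a submodule of the
finitely generated module $V'$. Each $V^j_n$ is a finitely generated
$R$-module. Hence $V^j$ is finitely generated.

\subsection{}
\label{pfa}

{\bf Proof of Theorem \ref{thm:rat}.}
By Proposition \ref{prop:char0}, $V'$ has weight and stability degree at
most $kj$. The same is true of $V^j$. Indeed, the maps $\sigma_{a,n}$ with
$n\ge kj$ involve only degrees at least $k$, while the Young diagrams
occurring in degrees $n<k$ have fewer than $kj$ boxes.

{\em Part} \eqref{a1} is the bijectivity of $\sigma_{0,n}$, for $n\ge kj$.

{\em Parts} \eqref{a2} {\em and} \eqref{a3} follow from Theorem \ref{thm:cef},
with $s=d=kj$.

\subsection{}
\label{pfb}

{\bf Proof of Theorem \ref{thm:int}.}
By Proposition \ref{prop:anyring}, $\delta(V')\le kj$ and $h(V')\le 2kj-2$.
We have $\Sigma^NV^j=\Sigma^NV'$ for $N\ge k$, and in particular for
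$N>2kj-2$. So the same two bounds hold for $V^j$. Both parts now follow
from Theorem \ref{thm:cmnr}\eqref{c3}.

\subsection{}
\label{pfc}

{\bf Proof of Theorem \ref{thm:sharp}.}
Let $U_S\subset\C^S$ be the complement of the hyperplanes
\[
H_{T,i}=\Big\{\sum_{t\in T}x_t=i\Big\}\, ,\qquad T\subset S,\quad
\abs{T}=k,\quad 1\le i\le j\, .
\]
This is a symmetric arrangement of width $1$ and arity $k$. Let
$\eta_{T,i}\in H^1(U_S,\Q)$ be the standard generator attached to $H_{T,i}$.
By Brieskorn's decomposition \cite[Chapters 3 and 5]{OT}, $H^j(U_S,\Q)$ is
the direct sum, over the flats $L$ of codimension $j$, of nonzero subspaces
$A_L$. The subspace $A_L$ is spanned by the products of $j$ generators whose
hyperplanes intersect in $L$.

Call $L$ special if $L=H_{T_1,1}\cap\dots\cap H_{T_j,j}$, with $T_1,\dots,T_j$
pairwise disjoint. The function $\sum_{t\in T}x_t$ is constant on such a flat
only when $T$ is a union of some of the $T_i$. So no other hyperplane of the
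arrangement contains $L$, and $A_L$ is the line spanned by
$\eta_{T_1,1}\cdots\eta_{T_j,j}$. Bijections permute these products, without
signs.

A flat is special if and only if its preimage in $\C^{S'}$ is special, for
$S\subset S'$. Therefore, the special flats span a direct summand $M(W)$ of
the FI-module $V^j$, where $W$ is a nonzero permutation representation of
$\Sy_{kj}$. Splitting off the trivial representation from $W$, we find a
direct summand $P$ of $V^j$ such that $P_n$ is the permutation module on the
$kj$-element subsets of $[n]$.

The coinvariants of $P_n$ vanish for $n=kj-1$, but not for $n=kj$. So the
range in Theorem \ref{thm:rat}\eqref{a1} is optimal. For $n\ge 2kj$, the
module $P_n$ contains the irreducible representation with diagram
$(n-kj,kj)$. There is no such diagram for $n<2kj$, so the range in
\eqref{a2} is optimal. Finally, $\dim V^j_n\ge\binom{n}{kj}$, so the
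character polynomial has degree exactly $kj$.

\begin{remark}
\label{rk:slope}
An individual arrangement may have a slope $\lambda$ smaller than its
arity. By Theorem \ref{thm:tower} and Section \ref{sect:fi}, Theorems
\ref{thm:rat} and \ref{thm:int} then hold with $k$ replaced by $\lambda$.
For ordinary configurations on a variety of dimension $d$, the circuits
are pairs, and every nonempty $\Omega(y,C)$ has codimension $d$. We may
thus take $\lambda=2$ for $d=1$, and $\lambda=1$ for $d\ge 2$. This gives the
ranges $n\ge 4j$ and $n\ge 2j$, which for smooth varieties are those of
\cite{Ch}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch} T.~Church,
{\em Homological stability for configuration spaces of manifolds},
Invent. Math. \textbf{188} (2012), 465--504.

\bibitem{CE} T.~Church, J.~S.~Ellenberg,
{\em Homology of FI-modules},
Geom. Topol. \textbf{21} (2017), 2373--2418.

\bibitem{CEF} T.~Church, J.~S.~Ellenberg, B.~Farb,
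{\em FI-modules and stability for representations of symmetric groups},
Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem{CEFN} T.~Church, J.~S.~Ellenberg, B.~Farb, R.~Nagpal,
{\em FI-modules over Noetherian rings},
Geom. Topol. \textbf{18} (2014), 2951--2984.

\bibitem{CF} T.~Church, B.~Farb,
{\em Representation theory and homological stability},
Adv. Math. \textbf{245} (2013), 250--314.

\bibitem{CMNR} T.~Church, J.~Miller, R.~Nagpal, J.~Reinhold,
{\em Linear and quadratic ranges in representation stability},
Adv. Math. \textbf{333} (2018), 1--40.

\bibitem{DO} R.~Das, B.~O'Connor,
{\em Configurations of noncollinear points in the projective plane},
arXiv:1904.11409.

\bibitem{G} N.~Gadish,
{\em Representation stability for families of linear subspace arrangements},
Adv. Math. \textbf{322} (2017), 341--377.

\bibitem{KMT} A.~Kupers, J.~Miller, T.~Tran,
{\em Homological stability for symmetric complements},
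Trans. Amer. Math. Soc. \textbf{368} (2016), 7745--7762.

\bibitem{L} G.~Lyubeznik,
{\em A new explicit finite free resolution of ideals generated by monomials
in an $R$-sequence},
J. Pure Appl. Algebra \textbf{51} (1988), 193--195.

\bibitem{MW} J.~Miller, J.~C.~H.~Wilson,
{\em FI-hyperhomology and ordered configuration spaces},
Proc. Amer. Math. Soc. \textbf{148} (2020), 993--1002.

\bibitem{OT} P.~Orlik, H.~Terao,
{\em Arrangements of hyperplanes},
Grundlehren Math. Wiss., vol.~300, Springer-Verlag, Berlin, 1992.

\bibitem{P} D.~Petersen,
{\em A spectral sequence for stratified spaces and configuration spaces of
points},
Geom. Topol. \textbf{21} (2017), 2527--2555.

\end{thebibliography}

\end{document}
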